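\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ndp}{n_{\mathrm{dp}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\allowdisplaybreaks

\title{\bf Sharp Conditions for Inference on Privatized Data with Unknown Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under \emph{unbounded differential privacy} (DP), an analyst sees only a noisy version of the sample size $n$. \citet{abj} gave a bound on this noise that suffices for the sampling distribution of a privatized summary to approach its counterpart with known $n$. We determine when this convergence takes place. For mechanisms with a limit law, we give a necessary and sufficient condition in Kolmogorov--Smirnov distance. For noisy sums and averages, we give necessary and sufficient conditions in total variation, without assuming a central limit theorem in that distance. These conditions have an arithmetic part that weak convergence does not detect. For sums, we also let both privacy budgets vary, and we find the exact rate and constant, the rate being $1/n$ for fixed budgets and a nonzero mean. Finally, we derive the limits of the exact posterior and of the maximum likelihood estimator as $n\to\infty$, and characterize when hiding $n$ leaves the posterior unchanged.
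\end{abstract}

\section{Introduction}

Differential privacy (DP) \citep{dwork2006} limits how much the law of a released statistic can depend on one record. In \emph{bounded DP} a record may be replaced, and the sample size $n$ is public. In \emph{unbounded DP} a record may be added or removed \citep{kifer2011}, so the curator releases a noisy size $\ndp$ along with a summary $s$. Most methods for inference from $s$ take $n$ as known, and it is important to understand when this makes no difference.

\citet[Theorem 3.1]{abj} proved that the laws of $s$ with known and unknown $n$ approach each other in Kolmogorov--Smirnov (KS) distance if $s$ has a limit law and the error in $\ndp$ is small enough. They obtained convergence in total variation by assuming that the limit law is itself attained in total variation. Their theorem gives no converse and no rate, and its total variation hypothesis fails for a count with Laplace noise. They left open the convergence of exact posteriors and the behavior of the maximum likelihood estimator (MLE) as $n\to\infty$. Later work on noisy sums takes $n$ as known: \citet{acm} justify an approximate posterior sampler by local limit theorems, and \citet{asiaee} study plug-in and Gaussian-approximation estimators in exponential families.

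Our tools come from the theory of random walks. Limit laws for sums with a random number of terms go back to \citet{robbins}, and \citet{zaitsev} studies stability in the number of terms. Our local limit theorem is a uniform version of that of \citet{stone}. The periodic factor in it was described for smoothed Bernoulli sums by \citet{bobkov}, and the removal of that factor by uniform noise appears in \citet{gk}. Estimates for differences of successive convolution powers belong to the circle of ideas around the zero-two law \citep{os,dungey}. For posteriors given a non-private statistic, see \citet{yuan}. We prove the versions that we need. Our contributions are the following:

\begin{itemize}
\setlength\itemsep{0em}
\item We turn Theorem 3.1 of \citet{abj} into an equivalence, widen its range when the centering vanishes, and compute the limiting distance at the threshold.
\item For noisy sums and averages, we remove the total variation hypothesis and characterize convergence in total variation. For sums with Laplace or Gaussian noise, one criterion covers all scalings of the two privacy budgets, provided that the budget for $s$ stays bounded.
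\item For sums, we find the exact rate of convergence with its constant. We show that no rate is possible without a condition on the law of the summands.
\item For sums, we find the limits of the exact posterior and the MLE. The condition for the posterior to be unaffected can be much weaker than the condition for the sampling distribution.
\end{itemize}

\noindent{\bf Organization: } Section~\ref{s:prelim} fixes the notation and the problem. Section~\ref{s:sample} treats a fixed mechanism for $s$ as the sample size grows, and Section~\ref{s:budget} lets its privacy budget vary as well. Section~\ref{s:discussion} discusses the results and their limits. The proofs are in Appendix~\ref{s:proofs}.

\section{Preliminaries and problem setup}\label{s:prelim}

\subsection{Differential privacy}

A mechanism $\mathcal M$ is $\ep$-DP if $\PP(\mathcal M(x)\in A)\le e^\ep\,\PP(\mathcal M(x')\in A)$ for all events $A$ and all neighboring datasets $x,x'$. Adding Laplace noise of scale proportional to $1/\ep$ to a sum of bounded terms gives this guarantee, and Gaussian noise gives the usual relaxations of it. We write $\ep_s$ and $\ep_n$ for the budgets spent on $s$ and $\ndp$. Only the form of the mechanisms enters our proofs.

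\subsection{Asymptotics}

We write $\|\nu\|$ for the total mass of $|\nu|$, so that $\TV(P,Q)=\frac12\|P-Q\|$. The distance $\KS(P,Q)$ is the supremum of $|P(R)-Q(R)|$ over axis-aligned rectangles $R$. Inside either distance, a random variable stands for its law. All dimensions are fixed, and $a_n\sim b_n$ means $a_n/b_n\to1$.

\subsection{Problem setup}

The records are i.i.d.\ with parameter $\theta$, and the releases $s\in\RR^d$ and $\ndp$ are conditionally independent given the data. Let $p_k$ be the law of $s$ given $\theta$ and sample size $k$. An analyst who has a prior on the size and observes $\ndp=n$ regards the size as a random positive integer $N$. The law of $s$ is then the mixture
\[
p_N=\sum_{k\ge1}\PP(N=k)\,p_k .
\]
With $n=n_0$, the laws $p_n$ and $p_N$ are those denoted $p(s|\theta,n=n_0)$ and $p(s|\theta,\ndp=n_0)$ by \citet{abj}. We allow $N$ to have any law depending on $n$, and we put
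\[
K=N-n,\qquad D_n=\TV(p_n,p_N).
\]
A subscript $N$ or $K$ on a probability measure always denotes such a mixture.

{\noindent\bf Problem of Interest: } For which laws of $K$ do $p_n$ and $p_N$ merge as $n\to\infty$, how fast do they merge, and when do the corresponding posteriors and MLEs agree?

\section{Asymptotic results as sample size increases}\label{s:sample}

\subsection{Convergence of sampling and joint distribution}

We begin with arbitrary mechanisms, under the assumptions of \citet{abj}. The parameter $\theta$ is fixed and is omitted from the notation.

\begin{itemize}
\setlength\itemsep{0em}
\item A1: There are $a\in\RR$, $b\in(0,1]$ and $g\in\RR^d$ such that, under $p_k$, the vector $X_k=k^b(k^{-a}s-g)$ converges in distribution to a vector $X$ with continuous cdf.
\item A1$'$: A1 holds, the convergence is in total variation, and $X$ has a density.
\end{itemize}

Their sufficient condition, A2, is $K=o_p(n)$ if $a=0$ and $K=o_p(n^{1-b})$ if $a\ne0$. The correct scale is
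\[
r_n=\begin{cases}n^{1-b}&\text{if }ag\neq0,\\ n&\text{if }ag=0.\end{cases}
\]
We exclude the case where $a=b$ and $g=0$. There $s$ converges without normalization, and $N\to\infty$ is already enough.

\begin{thm}\label{thm:ks}
Assume A1.
\begin{enumerate}
\setlength\itemsep{0em}
\item $\KS(p_n,p_N)\to0$ if and only if $K=o_p(r_n)$.
\item If $s\sim p_n$ is independent of $N$, then $\KS\big(N^b(N^{-a}s-g),X_n\big)\to0$ if and only if $K=o_p(r_n)$.
\item If $ag\ne0$ and $K/r_n\to U$ in distribution, then $\KS(p_n,p_N)\to\KS(X,X+aUg)$, with $U$ independent of $X$. The limit is positive unless $U=0$ almost surely.
\end{enumerate}
Under A1$'$, all three statements also hold with $\TV$ in place of $\KS$.
\end{thm}

In part 2, $N$ plays the role of $\ndp$ rounded to a positive integer, so this part characterizes when the plug-in pivot is valid. Convergence in total variation also passes to exact posteriors.

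\begin{cor}\label{cor:bayes}
Let $\pi$ be a proper prior on $\theta$. With $s$ drawn from its marginal law under either model,
\[
\EE\,\TV\big(p(\theta|s,\text{\rm size}=n),\,p(\theta|s,\ndp=n)\big)\le2\int D_n(\theta)\,\pi(d\theta).
\]
The right side tends to zero if $D_n(\theta)\to0$ for $\pi$-almost every $\theta$.
\end{cor}

\subsection{Total variation for sums and averages}

We now drop A1$'$. Let $t_i=t(x_i)\in\RR^d$ be the contribution of record $i$, and put $S_k=t_1+\dots+t_k$. We assume throughout that the law $P$ of $t_i$ has mean $\mu$ and finite covariance $\Sigma\ne0$, which may be singular.

Let $H$ be the closed subgroup of $\RR^d$ generated by differences of points in the support of $P$, and let $t_0$ be any point of that support. Then $S_k\in kt_0+H$. The span $V$ of $H$ is the range of $\Sigma$. We write $d'=\dim V$, $\Pi$ for the orthogonal projection onto $V$, and $y^\perp=y-\Pi y$. With $\Sigma^+$ the pseudo-inverse, put $\|y\|_\Sigma^2=y^\top\Sigma^+y$. For real $x>0$, let $\gamma_x$ be the law $\mathcal N(x\Pi\mu,x\Sigma)$ on $V$, or its density.

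\begin{itemize}
\item B1: For sample size $k$, $s=S_k+L$, where $L$ is independent of the data, has a fixed law, and satisfies $\TV(L,L+v)\to0$ as $v\to0$ in $H$.
\end{itemize}

The continuity in B1 holds for every noise with a density, and for every noise at all if $H$ is discrete. It is automatic under $\ep$-DP if the range of $t$ contains an open set. Indeed, for a Lebesgue null set $A$, we have $\PP(L\in A)\le e^\ep\PP(L+v\in A)$ for every $v$ in that open set, and the right side vanishes for almost every $v$. So $L$ has a density.

For sums, $r_n=\sqrt n$ if $\mu\ne0$ and $r_n=n$ if $\mu=0$. Let $\ell_j$ be the law of $L+jt_0$ in the quotient group $\RR^d/H$. We call $s\bmod H$ the \emph{phase} of $s$. Its law for sample size $k$ is $\ell_k$.

\begin{thm}\label{thm:sum}
Assume B1. If $N\to\infty$ in probability, then
\begin{equation}\label{eq:formula}
D_n=\TV\Big(\gamma_n\otimes\ell_0,\ \sum_k\PP(N=k)\,\gamma_k\otimes\ell_{k-n}\Big)+o(1).
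\end{equation}
For arbitrary $N$, we have $D_n\to0$ if and only if $K=o_p(r_n)$ and $\TV(\ell_0,\ell_K)\to0$.

If $t_0\in H$, the second condition always holds. If moreover $\mu\neq0$ and $K/\sqrt n\to U$ in distribution, then $D_n\to\TV(\xi,\xi+\|\mu\|_\Sigma U)$, with $\xi\sim\mathcal N(0,1)$ independent of $U$.
\end{thm}

Thus a noisy sum carries information about the sample size in two ways, through a Gaussian vector and through its phase. The phase is uninformative when $t_0\in H$. This is the case if $0$ is in the support of $P$, or if $P$ has an absolutely continuous component.

Some mechanisms return an average directly, which corresponds to $a=0$ in A1. For these, lattice data change the threshold itself.

\begin{thm}\label{thm:avg}
Suppose that $s=(S_k+L)/k$ for sample size $k$, that $\Sigma$ is nonsingular, and that the independent noise $L$ has a density and a characteristic function without zeros.
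\begin{enumerate}
\setlength\itemsep{0em}
\item If $H=\RR^d$, then $D_n\to0$ if and only if $K=o_p(n)$.
\item If $H\ne\RR^d$, then $D_n\to0$ if and only if $K=o_p(\sqrt n)$ and $\dist(K(\mu-t_0),H)=o_p(1)$.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:kng}
Let $t_i$ be Bernoulli with mean $\theta\in(0,1)$, so that $H=\ZZ$ and $t_0=0$. \citet[Example 3.2]{abj} compare two mechanisms for these data.

{\bf Laplace mechanism:} Here $s=S_k+L$. The quantity $\EE e^{2\pi is}=\EE e^{2\pi iL}$ is a nonzero constant, so A1$'$ fails by the Riemann--Lebesgue lemma. By Theorem~\ref{thm:sum}, nevertheless, $D_n\to0$ if and only if $K=o_p(\sqrt n)$.

{\bf KNG mechanism \citep{kng}:} Here $s$ is $(S_k+L)/k$ with Laplace noise $L$, truncated to $[0,1]$. In KS distance, $K=o_p(n)$ is enough. The truncation changes $p_k$ by $o(1)$ in total variation, so by Theorem~\ref{thm:avg}, $D_n\to0$ requires $\dist(K\theta,\ZZ)=o_p(1)$. This fails whenever $\PP(K=1)$ stays bounded away from zero, as it does for Laplace noise on the size with fixed $\ep_n$ and a flat prior.

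The mechanism that tolerates more noise in KS distance is therefore the one that fails in total variation. In particular, A1, A2 and differential privacy together do not imply $D_n\to0$.
\end{example}

\subsection{Rate of convergence}

For a rate we need one more assumption. It holds if $P$ has an absolutely continuous component, or if $t_i\in\ZZ^d$ and $\PP(t_i=0)>0$.

\begin{itemize}
\item B2: $t_0\in H$, and some convolution power of $P$ is not singular with respect to Haar measure on $H$.
\end{itemize}

Write $m_1=\EE K$ and $m_2=\EE K^2$, and let $\gamma_x'$ and $\gamma_x''$ be the derivatives of the density $\gamma_x$ in $x$.

\begin{thm}\label{thm:rate}
Assume B1 and B2. Suppose that $0<m_2<\infty$ and that $\EE[K^2;|K|>\eta r_n]=o(m_2)$ for every $\eta>0$. Then
\[
D_n\sim\tfrac12\big\|m_1\gamma_n'+\tfrac12m_2\gamma_n''\big\|\asymp\frac{|m_1|}{r_n}+\frac{m_2}{r_n^2}.
\]
If also $m_1=o(m_2/r_n)$, then, with $T\sim\chi^2_{d'}$,
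\[
D_n\sim\frac{\|\mu\|_\Sigma^2}{\sqrt{2\pi e}}\,\frac{m_2}{n}\quad\text{if }\mu\ne0,\qquad
D_n\sim\frac{\EE|(T-d')^2-4T+2d'|}{16}\,\frac{m_2}{n^2}\quad\text{if }\mu=0.
\]
\end{thm}

For Laplace noise on the size and a flat prior, $\PP(N=k)\propto e^{-\ep_n|k-n|}$. If $\ep_n$ is bounded and $\ep_n\sqrt n\to\infty$, the theorem applies, and for $\mu\ne0$ it gives
\[
D_n\sim\frac{\|\mu\|_\Sigma^2}{2\sqrt{2\pi e}\;n\sinh^2(\ep_n/2)}.
\]
The results for sums also control non-additive mechanisms that begin by subsampling. No limit law is needed for these.

\begin{cor}\label{cor:sub}
Suppose that a mechanism keeps each record independently with a fixed probability $q\in(0,1)$, and then uses only the retained records. Then $K=o_p(\sqrt n)$ implies $D_n\to0$. Under the conditions on $K$ in both parts of Theorem~\ref{thm:rate}, with $r_n=\sqrt n$,
\[
D_n\le(1+o(1))\,\frac{q}{(1-q)\sqrt{2\pi e}}\,\frac{m_2}{n}.
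\]
Both statements are uniform over such mechanisms and over models.
\end{cor}

The next example shows that the second part of B2 cannot be dropped.

\begin{example}
Let $\eta_n\to0$ be any positive sequence, $L$ standard Laplace, and $K=\pm1$ with equal probabilities. Let $P$ be uniform on $\{\frac12,\frac32,\frac12+\alpha\}$, where $\alpha=\sum_j3^{-i_j}$ and $i_{j+1}>i_j+j$. Then $\alpha$ is irrational, so $H=\RR$ and $D_n\to0$.

At $\xi_j=2\pi3^{i_j}$, the characteristic function of $P$ is $\varphi(\xi_j)=-(2+e^{i\xi_j\alpha})/3$. Given $i_j$, choose $n_j>j$ with $\eta_{n_j}<1/(2+2\xi_j^2)$. Then choose $i_{j+1}$ so large that $|\varphi(\xi_j)^k-(-1)^k|\le\frac12$ for $k\le n_j+1$, whatever the later exponents are. At $n=n_j$, the expectations of $e^{i\xi_js}$ under $p_n$ and $p_N$ differ by at least $1/(1+\xi_j^2)$. Hence $D_{n_j}>\eta_{n_j}$ for every $j$.
\end{example}

\subsection{Exact posterior and MLE convergence}

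Corollary~\ref{cor:bayes} averages over the prior, and it says nothing when the sampling distributions fail to merge. We now fix the true parameter $\theta_0$ and the true size $n$, and study the likelihood directly.

\begin{itemize}
\setlength\itemsep{0em}
\item B3: The set $\Theta\subset\RR^p$ is compact, with $\theta_0$ in its interior. The function $t$ is bounded, the law of $t_i$ is weakly continuous in $\theta$, and the coset $t_0+H$ does not depend on $\theta$. The mean $\mu(\theta)$ is injective, and it is differentiable at $\theta_0$ with Jacobian $J$ of rank $p$. The prior density $\pi$ is bounded, and it is continuous and positive at $\theta_0$.
\item B4: For sample size $k$, $s=S_k+L$ has likelihood $p(s|\theta,k)=\EE_\theta f(s-S_k)$, where $f$ is continuous and $0<f(y)\le Ce^{-c|y|}$. The prior on the size is flat, and $p(\ndp|k)\propto\rho((\ndp-k)/\tau)$, where $\rho(z)$ is $e^{-|z|}$ or $e^{-z^2/2}$. The scale $\tau=\tau_n$ satisfies $\tau=o(n/\log n)$ and $\tau/\sqrt n\to\kappa\in[0,\infty]$.
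\end{itemize}

B4 covers Laplace and Gaussian noise on both releases, and their discrete versions when $t$ is integer-valued. If $t_0\notin V$, as for a histogram, then $s^\perp$ is itself a noisy count of the records. In that case we set $\kappa=0$, whatever $\tau$ is.

Let $\mu$ and $\Sigma$ denote the values at $\theta_0$, and put
\begin{gather*}
h=\sqrt n(\theta-\theta_0),\qquad Y=\frac{s-n\mu}{\sqrt n},\qquad Z=\frac{\ndp-n}{\tau},\\
\cI=J^\top\Sigma^+J,\qquad \hat h=\cI^{-1}J^\top\Sigma^+Y,\qquad\beta=\cI^{-1}J^\top\Sigma^+\mu .
\end{gather*}
The residuals of these two regressions on $J$ are $\tilde Y=Y-J\hat h$ and $\tilde\mu=\mu-J\beta$. Call the case where $\kappa=\infty$, $\mu\ne0$ and $\tilde\mu=0$ \emph{exceptional}. In it, $s$ cannot separate a change in $n$ from a change in $\theta$ to first order, and $\ndp$ is too noisy to help.

Outside the exceptional case, define a random variable $U$ as follows. If $\kappa=0$ or $\mu=0$, then $U=0$. Otherwise $U$ has density proportional to
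\[
\rho(Z-u/\kappa)\exp\big(-\tfrac12\|\tilde Y-u\tilde\mu\|_\Sigma^2\big),\qquad u\in\RR .
\]

\begin{thm}\label{thm:post}
Assume B3 and B4, and fix $M>0$. The following statements hold uniformly over observations with $|Y|+|Z|+|(s-nt_0)^\perp|\le M$.
\begin{enumerate}
\setlength\itemsep{0em}
\item With known $n$, the posterior of $h$ is within $o(1)$ of $\mathcal N(\hat h,\cI^{-1})$ in total variation, and the MLE of $h$ is $\hat h+o(1)$.
\item With unknown $n$, the posterior and the MLE of $\theta$ are consistent. Outside the exceptional case, the posterior of $h$ is within $o(1)$ in total variation of the law of
\begin{equation}\label{eq:limit}
\hat h+\cI^{-1/2}\xi-U\beta,\qquad\xi\sim\mathcal N(0,I_p)\text{ independent of }U,
\end{equation}
and the MLE of $h$ is within $o(1)$ of the unique mode of this law. In the exceptional case, every bounded set of values of $h$ has posterior mass $o(1)$.
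\item If $\kappa=0$ or $\beta=0$, the total variation distance between the two posteriors tends to zero, and the two MLEs of $\theta$ differ by $o(n^{-1/2})$. Otherwise the distance between the posteriors stays bounded away from zero.
\end{enumerate}
\end{thm}

The three quantities bounded by $M$ are tight under $(\theta_0,n)$, so the conclusions hold in probability. The choice $Z=0$ gives the comparison of $p(\theta|s,n=n_0)$ with $p(\theta|s,\ndp=n_0)$ that \citet[Section 3.2]{abj} left open. For Gaussian $\rho$ and $\kappa>0$, with $\mu\neq0$ and outside the exceptional case, the law \eqref{eq:limit} is normal with covariance
\[
\cI^{-1}+\frac{\beta\beta^\top}{\kappa^{-2}+\|\tilde\mu\|_\Sigma^2}.
\]
The second term is the cost of hiding $n$. Its denominator adds the information about $n$ in $\ndp$ to the information about $n$ in $s$.

\begin{example}
For Bernoulli data, $\beta=\theta_0\neq0$, so the posteriors merge exactly when $\tau=o(\sqrt n)$.

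Suppose instead that we release the counts of two categories with probabilities $q\theta$ and $q(1-\theta)$, where $q\in(0,1)$ is known. Then $\Sigma^{-1}\mu$ is proportional to $(1,1)^\top$ and $J=q(1,-1)^\top$, so $\beta=0$. The posteriors merge for every $\tau=o(n/\log n)$, although the sampling distributions merge only for $\tau=o(\sqrt n)$.

For a full histogram with Laplace noise, $t_0\notin V$. The posteriors then merge for every $\tau$ allowed by B4. In contrast, Theorem~\ref{thm:budget} below shows that the sampling distributions merge only if $\PP(K=0)\to1$.
\end{example}

\section{Convergence as privacy budgets vary}\label{s:budget}

We now let the noise in $s$ have scale $\sigma_n$, which is of order $1/\ep_s$. The law of $K$ remains arbitrary, so there is no restriction on $\ep_n$.

\begin{thm}\label{thm:budget}
Suppose that $s=S_k+\sigma_nL$ for sample size $k$, where $\inf_n\sigma_n>0$ and the independent noise $L$ has a density and a characteristic function without zeros. Then $D_n\to0$ if and only if
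\begin{equation}\label{eq:crit}
\frac{|K|\,|\mu|}{\sqrt n+\sigma_n}+\frac{|K|}{n+\sigma_n^2}+\frac{\dist(Kt_0,H)}{\sigma_n}\longrightarrow0\quad\text{in probability}.
\end{equation}
\end{thm}

The three terms measure the changes in mean, variance and phase. For the Laplace mechanism with $\mu\ne0$, the two sufficient conditions of \citet[Sections 3.1 and 4.1]{abj} read $K=o_p(\sqrt n)$ in KS distance and $\EE|K|=o(\sigma_n)$ in total variation. When $t_0\in H$, criterion \eqref{eq:crit} joins them into $K=o_p(\sqrt n+\sigma_n)$. When $t_0\notin V$, it reduces to $K=o_p(\sigma_n)$, so the scale in their second condition is the right one for histograms.

\section{Discussion}\label{s:discussion}

The budget needed for the sample size depends on what is to be preserved. For a noisy sum with nonzero mean, $t_0\in H$ and a fixed budget $\ep_s$, the sampling distribution is preserved exactly when $\ep_n\sqrt n\to\infty$. The posterior needs this only when $J^\top\Sigma^+\mu\ne0$ and the summary does not already contain a noisy count. Arithmetic features of the data can keep the sampling distributions apart without affecting inference about $\theta$.

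Several questions remain. Without A1$'$, our characterizations in total variation cover sums and averages only, and Example~\ref{ex:kng} shows that the limit law alone cannot decide the general case. Our limits are for a fixed model in fixed dimension. Theorem~\ref{thm:post} keeps the noise in $s$ fixed and uses a flat prior on the size. In its exceptional case we prove that the MLE is consistent, but we do not identify its limit law.

\appendix
\section{Proofs and technical lemmas}\label{s:proofs}

The letters $C$ and $c$ denote positive constants that may change from line to line. The characteristic functions of $P$ and $L$ are $\varphi$ and $\chi$. We use two elementary facts.

\begin{itemize}
\setlength\itemsep{0em}
\item[(F1)] If $Y_n$ is independent of $Y$ and $Y+Y_n\to Y$ in distribution, then $Y_n=o_p(1)$. This holds because the characteristic function of $Y_n$ tends to $1$ near the origin.
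\item[(F2)] We have $D_n\le\sum_k\PP(N=k)\TV(p_n,p_k)$. So, to prove that a condition of the form $\Delta_n(K)=o_p(1)$ implies $D_n\to0$, it is enough to treat nonrandom $K$.
\end{itemize}

\subsection{Technical lemmas}

By the structure theorem for closed subgroups of $\RR^d$, there are linear coordinates on $V$ in which $H=\RR^{d_0}\times\ZZ^{d_1}$, with $d_0+d_1=d'$. Densities on $V$ refer to these coordinates. Let $\lambda$ be the product of Lebesgue and counting measure on $H$, and let $H^*=\{0\}\times2\pi\ZZ^{d_1}$.

Let $\cW$ be the space of continuous functions on $V$ with finite norm $\|f\|_\cW=\sum_{j\in\ZZ^{d'}}\sup_{j+[0,1]^{d'}}|f|$. Define
\[
\psi_f(y)=\int_Hf(y-v)\,\lambda(dv).
\]
For $f\in\cW$, this function is continuous, $H$-periodic and bounded by $C\|f\|_\cW$. We state the first lemma for summands in $V$. In general it is applied to the summands $\Pi t_i$, which generate the same group $H$.

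\begin{lem}\label{lem:llt}
Let $\mathcal P$ be a weakly compact set of laws on $V$ under which $|t_i|^2$ is uniformly integrable, and which all have the same coset $t_0+H$. Then, uniformly over $P\in\mathcal P$, $y\in V$, and $f$ in a compact subset of $\cW$,
\[
\EE f(y-S_k)=\psi_f(y-kt_0)\,\gamma_k(y)+o(k^{-d'/2}).
\]
Moreover, $\PP(S_k\in y+[0,1]^{d'})\le Ck^{-d'/2}$ for all $P$, $y$ and $k$.
\end{lem}

\begin{proof}
By compactness, it suffices to consider laws $P_k\to P$ in $\mathcal P$. Let $\varphi_k$, $\mu_k$ and $\Sigma_k$ be their characteristic functions, means and covariances, all of which converge.

First let $f\in\cW$ have a compactly supported Fourier transform $\hat f$. Then
\[
\EE f(y-S_k)=(2\pi)^{-d'}\int\hat f(\xi)e^{i\xi\cdot y}\varphi_k(-\xi)^k\,d\xi .
\]
We have $|\varphi(\xi)|=1$ exactly when $\xi\in H^*$, and $\varphi_k\to\varphi$ locally uniformly. So the integral outside any fixed neighborhood of $H^*$ is exponentially small.

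Near $\zeta\in H^*$, put $\xi=\zeta+x/\sqrt k$ and use $\varphi_k(-\xi)=e^{-i\zeta\cdot t_0}\varphi_k(-x/\sqrt k)$. Uniform integrability gives $|\varphi_k(-x/\sqrt k)|^k\le e^{-c|x|^2}$ for $|x|\le c\sqrt k$, and
\[
e^{i\sqrt k\,x\cdot\mu_k}\varphi_k(-x/\sqrt k)^k-e^{-x^\top\Sigma_kx/2}\to0 .
\]
By dominated convergence, uniformly in $y$,
\[
\EE f(y-S_k)=\gamma_k(y)\sum_{\zeta\in H^*}\hat f(\zeta)e^{i\zeta\cdot(y-kt_0)}+o(k^{-d'/2}).
\]
The finite sum is the Fourier series of $\psi_f$ at $y-kt_0$, so the first claim holds for such $f$.

Taking such an $f$ with $f\ge0$ and $f\ge1$ on $[-1,1]^{d'}$ proves the bound for cubes. That bound gives $|\EE f(y-S_k)|\le Ck^{-d'/2}\|f\|_\cW$ for every $f\in\cW$. Translations are uniformly bounded and strongly continuous on $\cW$. Convolving with an approximate identity whose Fourier transform has compact support therefore shows that the functions treated above are dense in $\cW$. The first claim follows for all $f\in\cW$, uniformly on compact sets.
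\end{proof}

Fix $\eta>0$. Let $W_0$ be uniform on $[0,\eta]^{d_0}\times\{0\}\subset H$. Let $W_1$ be uniform on $F=\{0\}\times[0,1)^{d_1}$, which contains exactly one point of each coset of $H$ in $V$. These variables are independent of each other and of everything else, and $W=W_0+W_1$. Put
\[
e_k=\TV(\Pi S_k+W,\gamma_k),\qquad\omega=\sup\big\{\TV(L,L+v):v\in[0,\eta]^{d_0}\times\{0\}\big\}.
\]
Let $Q_k$ be the law of $(G_k+\Pi L,\ L+kt_0\bmod H)$, where $G_k\sim\gamma_k$ is independent of $L$.

\begin{lem}\label{lem:reduce}
For each $\eta>0$, $e_k\to0$. If $s=S_k+L$ for any independent noise $L$, then
\[
|D_n-\TV(Q_n,Q_N)|\le2\omega+e_n+\EE e_N .
\]
\end{lem}

\begin{proof}
Let $w$ be the density of $W$, so that $\psi_w\equiv1$. Let $f$ be continuous with $0\le f\le w$, and put $f_k(y)=\EE f(y-\Pi S_k)$. Then $f_k$ is at most the density of $\Pi S_k+W$. Since $\psi_f\le1$, Lemma~\ref{lem:llt} also gives $f_k\le\gamma_k+o(k^{-d'/2})$. Integrate the minimum of the two densities over the ball of radius $M\sqrt k$ about $k\Pi\mu$. By Chebyshev's inequality,
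\[
1-e_k\ge\int f-C/M^2-o(1).
\]
Letting $\int f\to1$ and $M\to\infty$ shows that $e_k\to0$.

Adding $W_0$ to $s$ changes each $p_k$ by at most $\omega$ in total variation. Appending the independent variable $W_1$ does not change distances. Now consider the map
\[
(y,w_1)\mapsto(\Pi y+w_1,\ y\bmod H)\qquad\text{on }\RR^d\times F.
\]
It is injective. Indeed, the second coordinate determines $y^\perp$ and $\Pi y\bmod H$. The first coordinate then determines $w_1\bmod H$, hence $w_1$, and hence $\Pi y$. The map therefore preserves total variation distances. It sends $(s+W_0,W_1)$ to
\[
(\Pi S_k+W+\Pi L,\ L+kt_0\bmod H).
\]
Conditioning on $L$ shows that the law of this pair is within $e_k$ of $Q_k$.
\end{proof}

In the next lemma, products of measures are convolutions, $\delta_v$ is the point mass at $v$, and $W$ also denotes the law of $W$.

\begin{lem}\label{lem:diff}
Under B2, $\|(P-\delta_0)^jP^n\|\le C_jr_n^{-j}$ for every $j\ge1$. For $j=1,2$,
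\[
\big\|(P-\delta_0)^jP^nW-\gamma_n^{(j)}\big\|=o(r_n^{-j}).
\]
\end{lem}

\begin{proof}
\emph{Step 1: a smooth component.} Let $R$ be the normalized restriction of $\lambda$ to $E=[0,1]^{d_0}\times\{0,1\}^{d_1}$. We show that some power of $P$ dominates a positive multiple of a translate of $R$.

By B2, some $P^i$ dominates a nonzero measure with a bounded $\lambda$-density. The convolution square of that density is continuous. So $P^{2i}\ge c\lambda$ on a ball in $H$, with center $y_1$ and radius $\eta_1$, say.

Differences of points in the support of a common power of $P$ are dense in $H$. Choose a finite $(\eta_1/2)$-net for $E$ consisting of such differences $a_l-b_l$, with $a_l,b_l\in\operatorname{supp}P^{i_l}$. Put $y_2=\sum_lb_l$ and $i'=\sum_li_l$. Every point $y_2+a_l-b_l$ lies in $\operatorname{supp}P^{i'}$. Hence $P^{i'}$ gives mass at least $c$ to each ball of radius $\eta_1$ centered in $y_2+E$, and so $P^{2i+i'}\ge c\,\delta_{y_1+y_2}R$.

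It follows that $P^n$ is a mixture of convolutions of $R^B$ with probability measures, where $B$ is binomial with parameters $\lfloor n/(2i+i')\rfloor$ and $c$.

\emph{Step 2: the first bound.} Let $\nabla_l$ be $-\partial_l$ for a continuous coordinate. For a discrete coordinate, let it be the unit shift in that coordinate minus the identity. The measure $R^B$ is a product of unimodal laws with peaks of height $O(B^{-1/2})$, so $\|\nabla_lR^B\|\le CB^{-1/2}$. Splitting the power in two gives $\|\nabla_l\nabla_{l'}R^B\|\le C/B$ for $B\ge2$. Taylor's formula and its discrete analogue then give
\[
\Big\|\Big(\delta_v-\delta_0-\sum_lv_l\nabla_l\Big)R^B\Big\|\le C|v|^2/B,\qquad v\in H.
\]
Integrating over $v\sim P$, we get $\|(P-\delta_0)R^B\|\le C|\mu|B^{-1/2}+C/B$. Averaging over $B$ proves the bound for $j=1$. For general $j$, split $P^n$ into $j$ nearly equal factors.

\emph{Step 3: the expansion.} Since $t_0\in H$, the law $P$ lives on $V$. We have
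\[
\gamma_x'=-\mu\cdot\nabla\gamma_x+\tfrac12\operatorname{tr}(\Sigma\nabla^2\gamma_x),\qquad
\gamma_x'\gamma_y=\gamma_{x+y}',\qquad\gamma_x'\gamma_y'=\gamma_{x+y}'',
\]
and $\|\gamma_m'\|\le C/r_m$. Moreover, $\|(P-\delta_0)\gamma_m-\gamma_m'\|=o(1/r_m)$. If $\mu\ne0$, this holds because the first-order Taylor remainder is $O(1/m)$. If $\mu=0$, the second-order remainder is at most $C\,\EE\min(|t_1|^2/m,|t_1|^3/m^{3/2})=o(1/m)$.

Write $\approx$ for a difference of norm $o(1)$. Put $m=\lfloor n/4\rfloor$, $A_n=r_n(P-\delta_0)P^m$ and $B_n=r_n\gamma_m'$. Both $A_n$ and $B_n$ have bounded norm. By Lemma~\ref{lem:reduce}, $P^m\gamma_{m/2}\approx P^mW\gamma_{m/2}\approx\gamma_{3m/2}$. Hence
\[
A_n\gamma_m\approx r_nP^m\gamma_m'=(P^m\gamma_{m/2})(r_n\gamma_{m/2}')\approx r_n\gamma_{2m}'=B_n\gamma_m .
\]
For $j\le2$ we have $n-jm\ge m$, so
\[
r_n^j(P-\delta_0)^jP^nW=A_n^jP^{n-jm}W\approx A_n^j\gamma_{n-jm}\approx B_n^j\gamma_{n-jm}=r_n^j\gamma_n^{(j)}.\qedhere
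\]
\end{proof}

\subsection{Main technical results}

\begin{proof}[Proof of Theorem \ref{thm:ks}]
By P\'olya's theorem, $\KS(X_k,X)\to0$. The KS distance is invariant under the maps $y\mapsto Ay+v$ with $A>0$. In part 1, let $T_n=n^b(n^{-a}s-g)$ with $s\sim p_N$. Then
\[
T_n=AX_N+Bg,\qquad A=(N/n)^{a-b},\qquad B=n^b\big((N/n)^a-1\big).
\]
In part 2, let $T_n=N^b(N^{-a}s-g)$ with $s\sim p_n$. The same formula holds with $n$ and $N$ interchanged. In both parts, the distance tends to zero if and only if $T_n\to X$ in distribution.

If $N\to\infty$ in probability, we can replace $X_N$ or $X_n$ by a copy of $X$ independent of $N$, at a cost $o(1)$ in KS distance. If $N/n\to1$ in probability, then $A\to1$ and
\begin{equation}\label{eq:B}
B=\pm(a+o_p(1))K/n^{1-b},
\end{equation}
with the plus sign in part 1. Also $Bg=0$ when $ag=0$. This proves sufficiency and the limit in part 3. The positivity in part 3 follows from (F1).

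For necessity, suppose that $T_n\to X$. We first show that $\PP(N=k)\to0$ for each fixed $k$. Take a coordinate $j$, with $g_j\ne0$ if $g\ne0$. In part 1, given $N=k$, the $j$th coordinate of $T_n$ is $n^{b-a}s_j-n^bg_j$, where $s$ has a fixed law. For each value of $s$, it diverges or tends to $0$. In part 2, given $N=k$, we have $T_n=k^{b-a}n^a(g+n^{-b}X_n)-k^bg$. Its $j$th coordinate diverges in probability or tends to a constant. Both statements use that the case $a=b$, $g=0$ is excluded. Since the $j$th coordinate of $X$ is finite and has no atoms, $\PP(N=k)\to0$.

Thus $AX+Bg\to X$ with $X$ independent of $(A,B)$. Let $X^{(j)}$ be the $j$th coordinate of $X$.

Suppose that $ag\ne0$. The concentration function of $X^{(j)}$ vanishes at $0$. Tightness of $AX^{(j)}+Bg_j$ therefore forces $A$, and then $B$, to be tight. Since $b>0$ and $n,N\to\infty$, tightness of $B$ gives $N/n\to1$. So $A\to1$, and (F1) gives $B=o_p(1)$. By \eqref{eq:B}, $K=o_p(n^{1-b})$.

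Suppose that $ag=0$. Then $\log|X^{(j)}|+\log A\to\log|X^{(j)}|$, so $\log A=o_p(1)$ by (F1). Since $a\ne b$, this means that $K=o_p(n)$.

Under A1$'$, the replacement by $X$ costs $o(1)$ in total variation, and the law of $AX+v$ is continuous in $(A,v)$ in total variation. Sufficiency and part 3 follow as before. Necessity follows from $\KS\le\TV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bayes}]
The two joint laws of $(\theta,s)$ are at distance $\bar D=\int D_n\,d\pi$, so the two marginal laws of $s$ are within $\bar D$. Combine the first marginal with the second posterior. The resulting joint law is within $\bar D$ of the second joint law, and hence within $2\bar D$ of the first. Its distance from the first is the expectation in the statement. The two models can be interchanged, and the last claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
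Suppose that $N\to\infty$ in probability. In Lemma~\ref{lem:reduce}, let $n\to\infty$ and then $\eta\to0$. This gives $D_n=\TV(Q_n,Q_N)+o(1)$. Given $L$, a shift by $\Pi L$ changes $\gamma_k$ by $o(1)$ as $k\to\infty$. So $\TV(Q_k,\gamma_k\otimes\ell_k)\to0$, and translating the second coordinate by $-nt_0$ gives \eqref{eq:formula}.

If $K=o_p(r_n)$, then $\sum_k\PP(N=k)\TV(\gamma_k,\gamma_n)\to0$. In that case \eqref{eq:formula} becomes $D_n=\TV(\ell_0,\ell_K)+o(1)$.

It remains to see that $D_n\to0$ implies $K=o_p(r_n)$. Choose $\zeta\in\RR^d$ with $\zeta^\top\Sigma\zeta>0$, and with $\zeta\cdot\mu\ne0$ if $\mu\ne0$. Apply Theorem~\ref{thm:ks} to $\zeta\cdot s$, which satisfies A1 with $a=1$, $b=1/2$ and $g=\zeta\cdot\mu$.

If $t_0\in H$, all the $\ell_j$ coincide and $\mu\in V$. After standardization, \eqref{eq:formula} converges to $\TV(G,G+U\mu)$, where $G\sim\mathcal N(0,\Sigma)$. The likelihood ratio of these two laws depends only on $\mu^\top\Sigma^+G$, which gives the last claim.
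\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
For sufficiency, take $K$ nonrandom by (F2). By approximation in $L^1$, we may assume that the density $f$ of $L$ is continuous with compact support. Let $\phi_\Sigma$ be the $\mathcal N(0,\Sigma)$ density. If $k/n\to1$, then by Lemma~\ref{lem:llt} the density of $\sqrt n(s-\mu)$ under $p_k$ is
\[
\psi_f\big(k(\mu-t_0)+kx/\sqrt n\big)\,\phi_\Sigma(x)+o(1),
\]
locally uniformly in $x$.

If $H=\RR^d$, then $\psi_f$ is constant. Otherwise, the arguments of $\psi_f$ for $k=n+K$ and $k=n$ differ by $K(\mu-t_0)+Kx/\sqrt n$, which tends to $0$ modulo $H$. In both cases the two densities differ by $o(1)$ locally uniformly. Both laws are tight, so $D_n\to0$.

Conversely, suppose that $D_n\to0$. Theorem~\ref{thm:ks} gives $K=o_p(n)$, which completes part 1. In part 2, fix $0\ne\zeta\in H^*$. Under $p_k$ with $k=n+j$, we have
\[
n(s-t_0)=(S_k-kt_0)-\tfrac jk(S_k-kt_0)+\tfrac nkL,
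\]
and the first term lies in $H$. Therefore
\[
\EE e^{i\zeta\cdot n(s-t_0)}=\chi(n\zeta/k)\,\Gamma_j,\qquad
\Gamma_j=e^{-ij\zeta\cdot(\mu-t_0)}\,\EE e^{-i(j/k)\zeta\cdot(S_k-k\mu)}.
\]
Since $D_n\to0$ and $\chi(\zeta)\ne0$, we get $\EE\Gamma_K\to1$. As $|\Gamma_j|\le1$, it follows that $\Gamma_K\to1$ in probability.

For small $|j|/n$ we have $|\Gamma_j|=|\varphi(j\zeta/k)|^k\le e^{-cj^2/k}$. Hence $K=o_p(\sqrt n)$. The last factor of $\Gamma_K$ then tends to $1$, so $e^{iK\zeta\cdot(\mu-t_0)}\to1$ in probability. This holds for every $\zeta\in H^*$, which gives $\dist(K(\mu-t_0),H)=o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\nu=\EE P^N-P^n$, a signed measure on $H$. Then $2D_n=\|\nu L\|$, where $L$ also denotes its law. Put
\[
\Delta_n=|m_1|/r_n+m_2/r_n^2,\qquad g_n=m_1\gamma_n'+\tfrac12m_2\gamma_n''.
\]
For an integer $j>-n$, consider the remainder
\[
P^{n+j}-P^n-j(P-\delta_0)P^n-\tfrac12j(j-1)(P-\delta_0)^2P^n .
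\]
By Newton's formula, it is a combination of the measures $(P-\delta_0)^3P^i$ with $|i-n|\le|j|$. The absolute values of the coefficients sum to at most $|j|^3$. Fix $\eta_1\in(0,1/2]$. By Lemma~\ref{lem:diff}, the norm of the remainder is at most $C\eta_1j^2/r_n^2$ if $|j|\le\eta_1r_n$. For other $j$, bounding each term separately gives $C_{\eta_1}j^2/r_n^2$.

Average over $j=K$, use the tail condition on $K$, and let $\eta_1\to0$. This gives
\[
\nu=m_1(P-\delta_0)P^n+\tfrac12m_2(P-\delta_0)^2P^n+o(\Delta_n)
\]
in norm. By Lemma~\ref{lem:diff}, $\|\nu\|\le C\Delta_n$ and $\|\nu W-g_n\|=o(\Delta_n)$.

We now account for the noise. First, $\big|\|\nu L\|-\|\nu W_0L\|\big|\le2\omega\|\nu\|$. Next,
\[
\|\nu W(\Pi L)\|\le\|\nu W_0L\|\le\|\nu W_0\|=\|\nu W\|.
\]
The inequalities hold because convolution and projection do not increase norms. The equality holds because addition is injective on $H\times F$. A fixed shift changes $g_n$ by $o(\Delta_n)$, so both ends of this chain equal $\|g_n\|+o(\Delta_n)$. Letting $\eta\to0$, so that $\omega\to0$, gives $2D_n=\|g_n\|+o(\Delta_n)$.

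Finally, standardize $\gamma_n$ to $G\sim\mathcal N(0,\Sigma)$. Direct differentiation shows that the pair $(r_n\gamma_n'/\gamma_n,\ r_n^2\gamma_n''/\gamma_n)$ converges in $L^1$ to
\begin{align*}
&\big(\|\mu\|_\Sigma\,\xi,\ \|\mu\|_\Sigma^2(\xi^2-1)\big),&&\xi=\mu^\top\Sigma^+G/\|\mu\|_\Sigma,&&\text{if }\mu\ne0,\\
&\big(\tfrac12(T-d'),\ \tfrac14(T-d')^2-T+\tfrac12d'\big),&&T=\|G\|_\Sigma^2,&&\text{if }\mu=0.
\end{align*}
In each case the two functions are linearly independent, so $\|g_n\|\asymp\Delta_n$. The stated constants follow, using $\EE|\xi^2-1|=4/\sqrt{2\pi e}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
Given the number of retained records, the law of the output does not depend on the original size. So $D_n$ is at most its value for a binomial count. Apply Theorems~\ref{thm:sum} and~\ref{thm:rate} with Bernoulli summands and $L=0$, for which $\|\mu\|_\Sigma^2=q/(1-q)$.
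\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
\emph{Step 1: local estimates.} Put $z=(s-k\mu(\theta))/\sqrt k$ and $\psi(y)=\int_Hf(y-v)\lambda(dv)$ for $y\in\RR^d$. Let $\phi_\Sigma(y)$ be the $\mathcal N(0,\Sigma)$ density on $V$, evaluated at $\Pi y$. We claim that, uniformly in $s\in\RR^d$ and $\theta\in\Theta$,
\begin{align}
k^{d'/2}p(s|\theta,k)&=\psi(s-kt_0)\,\phi_{\Sigma(\theta)}(z)+o(1)\quad\text{as }k\to\infty,\label{eq:local}\\
k^{d'/2}p(s|\theta,k)&\le C\exp\big(-c|\Pi z|-c|(s-kt_0)^\perp|\big).\label{eq:env}
\end{align}
The sections $v\mapsto f(v+y)$ on $V$, for $y\in V^\perp$, depend continuously on $y$ in $\cW$ and tend to $0$ as $|y|\to\infty$. They thus form a relatively compact set, and \eqref{eq:local} follows from Lemma~\ref{lem:llt}.

For \eqref{eq:env}, split $\Pi S_k$ into two independent halves. If $\Pi S_k$ lies in a unit cube at distance $x\sqrt k$ from its mean, then one half is at distance at least $x\sqrt k/2$ from its own mean. Apply Hoeffding's inequality to that half, and the cube bound of Lemma~\ref{lem:llt} to the other. The probability of the cube is at most $Ck^{-d'/2}e^{-cx}$. Summing over cubes against the exponential bound on $f$ gives \eqref{eq:env}.

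The function $\psi$ is positive, continuous and $H$-periodic, and $\psi(y)\le Ce^{-c|y^\perp|}$. It is bounded below when $y^\perp$ is bounded. If $t_0\in V$, the averages $B^{-1}\sum_{j=1}^B\psi(y-jt_0)$ converge as $B\to\infty$ to a $t_0$-invariant function $\bar\psi(y)$, uniformly for bounded $y^\perp$. To see this, approximate $\psi$ by trigonometric polynomials on the torus $V/H$.

\emph{Step 2: normalization.} To prove uniformity, it suffices to treat a sequence of observations along which $Y$, $Z$ and $(s-nt_0)^\perp$ converge. Put $w_k=\rho(Z-(k-n)/\tau)$ and $u_k=(k-n)/\sqrt n$. Then $w_k\le Ce^{-|k-n|/\tau}$, $w_n\ge c$ and $\sum_kw_k\asymp1+\tau$. The likelihood with unknown size is proportional to
\[
F_n(h)=a_n^{-1}n^{d'/2}\sum_{k\ge1}w_k\,p(s|\theta_0+h/\sqrt n,k),\qquad h\in\sqrt n(\Theta-\theta_0).
\]
We choose $a_n$, which does not depend on $h$, according to three cases.
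\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] If $t_0\notin V$, let $a_n=\sum_kw_k\psi(s-kt_0)$. Here $|(s-kt_0)^\perp|\ge c|k-n|-C$, so $a_n\asymp1$.
\item[(ii)] If $t_0\in V$, and $\kappa=0$ or $\mu=0$, use the same formula. Here $a_n\asymp1+\tau$.
\item[(iii)] If $t_0\in V$, $\kappa>0$ and $\mu\ne0$, let $a_n=\sqrt n\,\bar\psi(s)\asymp\sqrt n$.
\end{enumerate}
Choose $\eta_n\to0$ with $\eta_nn/((1+\tau)\log n)\to\infty$. Since $f$ is bounded, the terms with $|k-n|>\eta_nn$ contribute $O(n^{-A})$ to $F_n$ for every $A$, uniformly in $h$. The domain of $h$ has volume $O(n^{p/2})$, so these terms affect neither integrals nor maxima in the limit. We omit them from now on. For the remaining terms $k/n\to1$, and
\begin{equation}\label{eq:z}
z=\sqrt{n/k}\,\Big[Y-u_k\mu-\frac kn\sqrt n\,\big(\mu(\theta)-\mu\big)\Big].
\end{equation}

\emph{Step 3: an envelope.} By B3, $\mu(\theta)-\mu\in V$ and $|\mu(\theta)-\mu|\ge c|\theta-\theta_0|$ on $\Theta$. Hence
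\begin{equation}\label{eq:zlow}
|\Pi z|\ge c|h|-C|\mu||u_k|-C.
\end{equation}
We show that $F_n(h)\le Ce^{-c|h|}$ outside the exceptional case.

In \eqref{eq:env}, the coefficient of $|\Pi z|$ may be replaced by any smaller $c'>0$. By \eqref{eq:zlow}, it is then enough to absorb a factor $e^{c'C|\mu||u_k|}$. In case (i), this is done by the factor $e^{-c|k-n|}$ from \eqref{eq:env}. If $t_0\in V$ and $\kappa<\infty$, it is done by $w_k$. If $\mu=0$, there is nothing to absorb.

There remains case (iii) with $\kappa=\infty$ and $\mu$ outside the range of $J$. The map $(x,\theta)\mapsto x\mu(\theta)$ then has an injective derivative at $(1,\theta_0)$. Together with the injectivity of $\mu(\cdot)$ and compactness, this gives
\[
|x\mu(\theta)-\mu|\ge c(|x-1|+|\theta-\theta_0|)
\]
for all $\theta\in\Theta$ and all $x$ near $1$. Taking $x=k/n$ gives $|\Pi z|\ge c(|h|+|u_k|)-C$. Summing \eqref{eq:env} over $k$ yields the envelope.

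\emph{Step 4: the local limit.} Let $h$ range over a bounded set. In case (i), the terms with $|k-n|>M'$ contribute $O(e^{-cM'})$. In case (ii) with $\kappa=0$, the weights $w_k$ concentrate on $u_k=o(1)$. In case (ii) with $\mu=0$, the term $u_k\mu$ is absent from \eqref{eq:z}. In each of these situations, $z=Y-Jh+o(1)$ for the terms that matter. So \eqref{eq:local} gives $F_n(h)=\Lambda(h)+o(1)$ uniformly, with
\[
\Lambda(h)=\phi_\Sigma(Y-Jh).
\]

In case (iii), \eqref{eq:env} shows that the terms with $|u_k|>M'$ contribute $O(e^{-cM'})$. By \eqref{eq:local}, the other terms sum to
\[
\frac1{\sqrt n}\sum_{|u_k|\le M'}\rho\big(Z-u_k\sqrt n/\tau\big)\,\phi_\Sigma(Y-Jh-u_k\mu)\,\frac{\psi(s-kt_0)}{\bar\psi(s)}+o(1).
\]
The first two factors are equicontinuous in $u_k$. The last factor averages to $1$ over long blocks of consecutive $k$, uniformly in the position of the block. Letting $n\to\infty$ and then $M'\to\infty$, we again get $F_n(h)=\Lambda(h)+o(1)$ uniformly, now with
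\[
\Lambda(h)=\int\rho(Z-u/\kappa)\,\phi_\Sigma(Y-Jh-u\mu)\,du .
\]

\emph{Step 5: conclusions.} We have the orthogonal decomposition
\[
\|Y-Jh-u\mu\|_\Sigma^2=(h-\hat h+u\beta)^\top\cI(h-\hat h+u\beta)+\|\tilde Y-u\tilde\mu\|_\Sigma^2 .
\]
Outside the exceptional case, $\Lambda$ is therefore proportional to the density of \eqref{eq:limit}. The posterior density of $h$ is proportional to $F_n(h)\pi(\theta_0+h/\sqrt n)$. Steps 3 and 4 and dominated convergence give its convergence in $L^1$.

The density of \eqref{eq:limit} is log-concave, because the law of $U$ is. It is real analytic, because it is a Gaussian convolution, and it vanishes at infinity. It thus has a unique mode: two modes would make it constant on a segment, and hence on a line. By Step 3 the maximizers of $F_n$ are bounded, and by Step 4 they converge to this mode. The law \eqref{eq:limit} and its mode are continuous in $(Y,Z)$, so they may be evaluated at the current observations rather than at their limits.

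In the exceptional case $\int\Lambda=\infty$, so Step 4 shows that bounded sets have vanishing posterior mass. For consistency, note that in every case \eqref{eq:zlow} gives $|\Pi z|\ge c\sqrt n$ when $|\theta-\theta_0|$ is bounded below. For such $\theta$, $F_n$ is $O(n^{-A})$ for every $A$, while $F_n$ is bounded below for $|h|\le1$. This completes part 2.

Part 1 is the same argument with the single term $k=n$ and $a_n=\psi(s-nt_0)$.

For part 3, the law \eqref{eq:limit} is $\mathcal N(\hat h,\cI^{-1})$ if $\kappa=0$ or $\beta=0$. If $\kappa>0$ and $\beta\ne0$ outside the exceptional case, then $U\beta$ is nondegenerate, so the two limits differ by (F1). Their distance is continuous in $(Y,Z)$, and hence bounded below on bounded sets. In the exceptional case, the distance between the posteriors tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:budget}]
Put $c_n=\sqrt n+\sigma_n$. Passing to subsequences, assume that $n/c_n^2\to\alpha\in[0,1]$ and $\sigma_n\to\sigma\in(0,\infty]$.

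\emph{Sufficiency.} By (F2), take $K$ nonrandom. Suppose first that $\alpha=0$. The difference $S_{n+K}-S_n$ has mean $K\mu=o(\sigma_n)$ and covariance $|K|\Sigma=o(\sigma_n^2)$. Since $\TV(L,L+v)\to0$ as $v\to0$, conditioning on the summands gives $D_n\to0$.

Suppose now that $\alpha>0$. Then $K=o(n)$ and $K\mu=o(\sqrt n)$. Apply Lemma~\ref{lem:reduce} with noise $\sigma_nL$. Since $\inf_n\sigma_n>0$, we have $\omega\to0$ as $\eta\to0$, uniformly in $n$. So it suffices to show that $\TV(Q_n,Q_{n+K})\to0$.

Write $Kt_0=v+y$ with $v\in H$ and $|y|=o(\sigma_n)=o(\sqrt n)$. Replacing $\sigma_nL$ by $\sigma_nL-y$ costs $o(1)$ in total variation. It turns $Q_{n+K}$ into the law of
\[
\big(G_{n+K}-\Pi y+\sigma_n\Pi L,\ \sigma_nL+nt_0\bmod H\big).
\]
This law is within $\TV(G_{n+K}-\Pi y,G_n)=o(1)$ of $Q_n$.

\emph{Necessity of the first two terms.} Suppose that $D_n\to0$. For each $\xi$, the number $\chi(\sigma_n\xi/c_n)$ is bounded away from zero. Dividing it out of the characteristic functions of $(s-n\mu)/c_n$ shows that
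\[
\frac{S_N-n\mu}{c_n}\to\sqrt\alpha\,G\quad\text{in distribution},\qquad G\sim\mathcal N(0,\Sigma).
\]
If $k/c_n^2\to\infty$, the central limit theorem shows that $S_k$ has vanishing probability of lying in any ball of radius $O(c_n)$. So $N/c_n^2$ is tight. Then $(S_N-N\mu)/c_n$ is tight by Chebyshev's inequality, and hence so is $K\mu/c_n$.

Along a further subsequence, $(N/c_n^2,K\mu/c_n)$ converges in distribution to a pair $(A,B)$. With $G$ independent of this pair, $\sqrt A\,G+B$ has the law of $\sqrt\alpha\,G$.

If $\mu\ne0$, tightness of $K/c_n$ gives $K/c_n^2\to0$. So $A=\alpha$, and $B=0$ by (F1). If $\mu=0$, then $B=0$ and $\EE e^{-xA}=e^{-x\alpha}$ for all $x\ge0$, so again $A=\alpha$. Thus the first two terms of \eqref{eq:crit} tend to zero in probability.

\emph{Necessity of the third term.} Suppose that $\zeta\in\RR^d$ satisfies $\zeta\cdot v\in2\pi\ZZ$ for all $v\in H$. Then $\varphi(\zeta)=e^{i\zeta\cdot t_0}$. Comparing the expectations of $e^{i\zeta\cdot s}$ under $p_n$ and $p_N$ gives
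\[
|\chi(\sigma_n\zeta)|\,\big|\EE e^{iK\zeta\cdot t_0}-1\big|\le2D_n .
\]
If $\sigma<\infty$, this shows that $\EE e^{iK\zeta\cdot t_0}\to1$ for every character $\zeta$ of $\RR^d/H$. So $Kt_0\to0$ modulo $H$ in probability.

If $\sigma=\infty$, take $\zeta=\xi/\sigma_n$ with $\xi\in V^\perp$ fixed. This gives $Kt_0^\perp=o_p(\sigma_n)$. Since $\dist(y,H)\le|y^\perp|+C$ for every $y$, the third term of \eqref{eq:crit} tends to zero in this case too.
\end{proof}

\end{document}
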